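\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\eps}{\varepsilon}

\title[Sum pooling and sorting]{Bi-Lipschitz sum pooling of multisets
and sorting in Lipschitz norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a ReLU network with sum aggregation which is a bi-Lipschitz
embedding of the space of multisets of $n$ points of $\R^d$. Piecewise linear
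Deep Sets and Janossy pooling were known not to be injective. Our network has
two message passing layers. This number is optimal for $n\geq 5$, and it becomes
exactly $n-1$ when a message may not depend on its receiver. We also write each
order statistic as a sum over scales, and we deduce that sorting is approximated
in Lipschitz norm, on the whole of $\R^n$, by ReLU networks of constant depth
and polynomial size.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X=(x_1,\dots,x_n)$ be a list of $n\geq 2$ points of $\R^d$, whose order is
regarded as irrelevant. Two such multisets are compared by the Wasserstein
distance
$$
\dist(X,X')=\min_{\pi\in S_n}\Big(\sum_{i=1}^n\|x_i-x'_{\pi(i)}\|^2\Big)^{1/2}.
$$
A standard way for a neural network to read $X$ is message passing with sum
aggregation, \cite{gilmer}. One starts from $h_i^0=x_i$ and computes
\begin{equation}\label{eq:network}
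h_i^{\ell}=\psi_\ell\Big(h_i^{\ell-1},\,
\sum_{j=1}^n\phi_\ell(h_i^{\ell-1},h_j^{\ell-1})\Big),
\qquad F(X)=\sum_{i=1}^n h_i^L,
\end{equation}
for $1\leq \ell\leq L$, where $\phi_\ell$ and $\psi_\ell$ are ReLU networks. We
call this a pooling network with $L$ layers. The question which we settle in
this article is whether the output $F(X)$ of such a network can determine the
multiset $X$, and whether it can do so in a stable way.

The known results all point to a negative answer. For Deep Sets
$\sum_i\phi(x_i)$, \cite{zaheer}, it was proved by Amir, Gortler, Avni, Ravina
and Dym \cite{amir} that a piecewise linear $\phi$ never gives an injective map.
Analytic activations do give injective maps, but a smooth symmetric map is never
bi-Lipschitz, \cite{amir}, \cite{cahill-iverson-mixon}. Reshef and Dym
\cite{reshef} asked if piecewise linear injective maps could be obtained by
pooling over $k$-tuples. They proved that a single sum of this kind, the Janossy
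pooling of \cite{murphy}, is not injective for any $k<n$. The bi-Lipschitz
embeddings proposed in this literature rely on other operations, either sorting,
\cite{balan}, \cite{amir-dym}, or maximizing over all permutations,
\cite{maxfilter}.

We will see that the answer is positive, as soon as two layers are allowed. Let
us look first at three real numbers. We write $t^+=\max(t,0)$. The two sums
$\sum_ix_i$ and $\sum_{i,j}(x_j-x_i)^+$ take the same values on $(2,-1,-1)$ and
on $(1,1,-2)$. Denote by $a$ and $b$ the upper and the lower gap between the
three numbers. The second sum only sees $a+b$. Our network does not compute $a$
and $b$ either. It computes (see Example \ref{ex:three})
$$
\Gamma_1=a+(a-262\,b)^+,\qquad \Gamma_2=b+(b-2a)^+.
$$
Each gap is returned with an error, but this error involves the other gap only
when the latter is the smaller one. So the two gaps can be recovered, in
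increasing order of size.

For $n$ real numbers, with gaps $\gamma_1,\dots,\gamma_{n-1}$, we construct in
the same way functions $\Gamma_1,\dots,\Gamma_{n-1}$ with three properties.

\noindent $\bullet$ They are computed by a pooling network with two layers.

\noindent $\bullet$ The function $\Gamma_k$ is increasing in $\gamma_k$, and it
lies between $\gamma_k$ and $3n^3\gamma_k$.

\noindent $\bullet$ The function $\Gamma_k$ does not depend on the gaps which
are larger than $\gamma_k$.

Thus $\gamma\mapsto\Gamma$ is a triangular map, with respect to an order of the
coordinates which varies with the point. This leads to our main result.

\begin{theorem}\label{th:main}
For every $n\geq 2$ and $d\geq 1$, there is a pooling network with two layers,
with output $F:(\R^d)^n\to\R^{2nd}$, and there are constants $c,c'>0$, such that
$$
c\,\dist(X,X')\leq\|F(X)-F(X')\|\leq c'\dist(X,X')
$$
for all $X,X'$. The maps $\phi_\ell,\psi_\ell$ have at most one hidden layer, no
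biases, and $O(n^3d)$ neurons. If $d=1$, then $O(n)$ neurons and an output in
$\R^n$ are sufficient.
\end{theorem}

It follows that every continuous piecewise linear function of a multiset is
represented exactly by this network followed by a ReLU network (Corollary
\ref{co:exact}).

\bigskip

Our estimate of the ratio $c'/c$ in Theorem \ref{th:main} is poor. With a few
more layers, nothing is lost in comparison with sorting. For $x\in\R^n$, let
$\sort(x)=(x_{(1)},\dots,x_{(n)})$ be its decreasing rearrangement.

\begin{theorem}\label{th:sorting}
Let $d=1$ and $0<\eps<1$. There is a pooling network with seven layers, with
output $S_\eps:\R^n\to\R^n$, such that the map $S_\eps-\sort$ is
$\eps$-Lipschitz on $\R^n$. In particular,
$$
(1-\eps)\dist(x,x')\leq\|S_\eps(x)-S_\eps(x')\|\leq(1+\eps)\dist(x,x').
$$
The maps $\phi_\ell,\psi_\ell$ have no biases, their depth is bounded by an
absolute constant, and their sizes and weights are bounded by a polynomial in
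$n/\eps$.
\end{theorem}

Written out in full, $S_\eps$ is an ordinary ReLU network of constant depth and
polynomial size. Its Jacobian matrix is almost everywhere within $\eps$ of the
permutation matrix which sorts the input, however close to each other the
coordinates may be.

Let us compare this with what is known about ordinary networks. Safran, Reichman
and Valiant \cite{srv} for the maximum, and Dutta, Safran and Valiant \cite{dsv}
for the median, gave approximations of constant depth which are much smaller
than ours. Their error is measured in mean square, so it gives no information
about two nearby inputs. Brunck, Hertrich, Rue{\ss}, Stade and Yehudayoff
\cite{brunck} proved that two hidden layers compute every continuous piecewise
linear function exactly, but their networks are very large; for the maximum,
Zimmermann \cite{zimmermann} obtains the width $2^{O(n\log n)}$. Safran
\cite{safran} proved superlinear lower bounds for the exact maximum at each
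constant depth. We do not decide whether the maximum has \emph{exact} networks of
constant depth and polynomial size. Theorem \ref{th:sorting} shows that these
cannot be ruled out by an argument which tolerates a polynomially small error in
Lipschitz norm.

The proof of Theorem \ref{th:sorting} rests on an exact formula (Proposition
\ref{prop:formula}). We travel from the mean of $x$ to $x_{(r)}$ through averages
over smaller and smaller neighborhoods of $x_{(r)}$, whose radii are supplied by
the functions $\Gamma_k$. Each step of this telescoping sum involves a single
scale. It is a sum of values of one smooth homogeneous function of five
variables, and this function is easy to approximate together with its gradient.

\bigskip

In the last section we determine the number of layers which injectivity
requires. We say that the network (\ref{eq:network}) is unary if each
$\phi_\ell$ depends only on its second argument. These are the networks obtained
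by stacking the equivariant layers of \cite{zaheer}, with sum pooling.

\begin{theorem}\label{th:layers}
Let $\Omega$ be a subset of $\R^d$ which contains a segment. We consider pooling
networks of arbitrary size which are injective on the multisets of $n$ points of
$\Omega$.

\noindent (i) If $n\geq 5$, the least number of layers of such a network is $2$.

\noindent (ii) If $n\geq 2$, the least number of layers of such a unary network
is $n-1$.
\end{theorem}

\section*{List of notations}

\[\begin{array}{ll}
t^+ & \max(t,0)\\
\|\cdot\| & \mbox{Euclidean norm}\\
x_{(k)} & \mbox{$k$-th largest coordinate of $x\in\R^n$}\\
\gamma_k & \mbox{the gap $x_{(k)}-x_{(k+1)}$}\\
C,\ M,\ Q & \mbox{the constants $3n^2$, $(3n+1)C$, $nC$}\\
A_i & \sum_j(x_j-x_i)^+\\
Y_{ik} & (3k-1)x_i+3A_i\\
D_{ik} & \sum_j(Y_{ik}-Y_{jk})^+\\
T_{ik} & (D_{ik}-MD_{i,k+1})^+\\
\Gamma_k & \mbox{the gap function $\sum_iT_{ik}$}\\
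\delta_k,\ \delta_k' & \mbox{the scales attached to an order statistic}\\
m(\delta) & \mbox{the local mean at scale $\delta$}\\
\Psi(v) & v_1v_2v_5/(v_3v_4)\\
B,\ \CK & \mbox{a box in $\R^5$, and the cone over it in $\R^6$}
\end{array}\]

\section{Definition of the gap functions}

\subsection{Pooling networks}

A map will be called piecewise linear if it is continuous, and affine on each
member of a finite covering of its domain by polyhedra. A ReLU network is a
composition of affine maps and of coordinatewise applications of $t\mapsto t^+$.
It computes a piecewise linear map, and every piecewise linear map is obtained
in this way, \cite{arora}.

We will use three evident facts about (\ref{eq:network}). As $t=t^+-(-t)^+$, the
vector $h_i^\ell$ can retain everything which was computed at the index $i$ in
the preceding layers. Several networks can be run side by side. Finally, one
layer is enough to make a sum $\sum_j\phi(h_j^{\ell-1})$ available at every
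index $i$.

\subsection{Distance to an order statistic}

Until Subsection \ref{sub:Rd}, we take $d=1$. It is classical that a quantile
minimizes a convex piecewise linear loss, \cite{koenker}. For $1\leq k\leq n$,
the loss
$$
t\mapsto(3k-1)\,t+3\sum_j(x_j-t)^+
$$
has its minimum at $t=x_{(k)}$. We evaluate it at the points $x_i$, and we
compare these values two by two.

\begin{definition}
For $x\in\R^n$ and $1\leq i,k\leq n$, let
\begin{gather*}
A_i=\sum_{j=1}^n(x_j-x_i)^+,\qquad Y_{ik}=(3k-1)\,x_i+3A_i,\\
D_{ik}=\sum_{j=1}^n(Y_{ik}-Y_{jk})^+.
\end{gather*}
\end{definition}

Here $i$ is the label of a point and $k$ is a rank. A permutation of the
coordinates of $x$ permutes the index $i$ and fixes $k$. Therefore, in the proofs
of this section and of the next one, we may assume that $x_1\geq\dots\geq x_n$.

In this case $A_{l+1}-A_l=l\gamma_l$, so that
$Y_{l+1,k}-Y_{lk}=(3(l-k)+1)\gamma_l$. Put $y_{ik}=Y_{ik}-Y_{kk}$. Then
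\begin{equation}\label{eq:y}
y_{ik}=
\begin{cases}
\sum_{l=k}^{i-1}\big(3(l-k)+1\big)\gamma_l & \mbox{if } i\geq k,\\[4pt]
\sum_{l=i}^{k-1}\big(3(k-l)-1\big)\gamma_l & \mbox{if } i\leq k,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:D}
D_{ik}=\sum_{j=1}^n(y_{ik}-y_{jk})^+.
\end{equation}
All the coefficients in (\ref{eq:y}) lie between $1$ and $3n$. Those of the
second line are at least $2$. We will need this asymmetry in Proposition
\ref{prop:triangular}.

\begin{lemma}\label{lem:distance}
Let $C=3n^2$. For every $x\in\R^n$, we have
$$
|x_i-x_{(k)}|\leq D_{ik}\leq C\,|x_i-x_{(k)}|.
$$
\end{lemma}

\begin{proof}
By (\ref{eq:y}), we have $|x_i-x_k|\leq y_{ik}\leq 3n|x_i-x_k|$. As the $y_{jk}$
are nonnegative, each term of (\ref{eq:D}) is at most $y_{ik}$, and the term
$j=k$ is equal to $y_{ik}$.
\end{proof}

\subsection{The gap functions}

To measure the $k$-th gap, we keep the points which are very close to
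$x_{(k+1)}$, and we add up their approximate distances to $x_{(k)}$.

\begin{definition}
Let $M=(3n+1)C$. For $1\leq k\leq n-1$, the $k$-th gap function is
$$
\Gamma_k(x)=\sum_{i=1}^nT_{ik},\qquad\mbox{where}\quad
T_{ik}=(D_{ik}-MD_{i,k+1})^+.
$$
\end{definition}

These functions are computed by a pooling network with two layers. In the first
layer, the message is $(x_j-x_i)^+$, and the linear map $\psi_1$ returns
$(x_i,Y_{i1},\dots,Y_{in})$. In the second layer, the messages are the numbers
$(Y_{ik}-Y_{jk})^+$, and $\psi_2$ returns $(x_i,T_{i1},\dots,T_{i,n-1})$. The
output is
\begin{equation}\label{eq:F0}
F_0(x)=\Big(\sum_ix_i,\ \Gamma_1(x),\dots,\Gamma_{n-1}(x)\Big).
\end{equation}
The four maps have at most one hidden layer, no biases, and $O(n)$ neurons. Their
weights are polynomially bounded in $n$.

\begin{lemma}\label{lem:gap}
\noindent (i) Assume that $x_1\geq\dots\geq x_n$. Then $T_{ik}=0$ unless $i$
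belongs to
$$
I_k=\{i>k;\ 3n(x_{k+1}-x_i)<\gamma_k\}.
$$

\noindent (ii) Let $Q=nC$. For every $x\in\R^n$, we have
$\gamma_k\leq\Gamma_k\leq Q\gamma_k$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:distance}. If $i\leq k$, then
$$
D_{ik}\leq C(x_i-x_k)\leq C(x_i-x_{k+1})\leq CD_{i,k+1},
$$
hence $T_{ik}=0$. If $i>k$, put $t=x_{k+1}-x_i$. Then
$D_{ik}\leq C(\gamma_k+t)$ and $D_{i,k+1}\geq t$, hence
$T_{ik}\leq C(\gamma_k-3nt)^+$. This gives (i) and the upper bound in (ii). For
the lower bound, observe that $D_{k+1,k+1}=0$, so that
$T_{k+1,k}=D_{k+1,k}\geq\gamma_k$.
\end{proof}

\begin{example}\label{ex:three}
Let $n=3$, so that $M=270$, and let $(\gamma_1,\gamma_2)=(a,b)$. The vectors
$(y_{i1})_i$ and $(y_{i2})_i$ are $(0,a,a+4b)$ and $(2a,0,b)$. Hence
$$
D_{21}=a,\qquad D_{31}=a+8b,\qquad D_{32}=b+(b-2a)^+.
$$
We obtain $\Gamma_2=D_{32}$ and
$\Gamma_1=D_{21}+(D_{31}-270D_{32})^+=a+(a-262\,b)^+$.
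\end{example}

\section{Injectivity}

\subsection{Triangularity of the gap functions}

By (\ref{eq:y}) and (\ref{eq:D}), the function $\Gamma_k$ depends only on
$\gamma=(\gamma_1,\dots,\gamma_{n-1})$. In this subsection we regard it as a
piecewise linear function on the orthant $\R_{\geq0}^{n-1}$.

\begin{proposition}\label{prop:triangular}
\noindent (i) When the other gaps are fixed, $\Gamma_k-\gamma_k$ is a
nondecreasing function of $\gamma_k$.

\noindent (ii) Let $l\neq k$. When the other gaps are fixed, $\Gamma_k$ is a
constant function of $\gamma_l$ on the half-line $\gamma_l\geq\gamma_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gap} (i), we have only to consider the terms $T_{ik}$ with
$i>k$.

(i) Let $i>k$. For $j>k$, the differences $y_{ik}-y_{jk}$ and
$y_{i,k+1}-y_{j,k+1}$ do not contain $\gamma_k$. For $j\leq k$, they contain it
with the coefficients $1$ and $-2$ respectively. Thus $D_{ik}$ is nondecreasing
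in $\gamma_k$ and $D_{i,k+1}$ is nonincreasing, so that $T_{ik}$ is
nondecreasing. Moreover $T_{k+1,k}=D_{k+1,k}$, and in the sum (\ref{eq:D}) for
$D_{k+1,k}$ the term $j=k$ is $\gamma_k$ itself. Hence $T_{k+1,k}-\gamma_k$ is
still nondecreasing.

(ii) Let $\gamma_l$ vary in $[\gamma_k,\infty)$. Assume first that $l>k$. If
$i>l$, then $x_{k+1}-x_i\geq\gamma_l\geq\gamma_k$, so $i\notin I_k$ and
$T_{ik}=0$. Let $k<i\leq l$. For $j\geq i$, we have $y_{jk}\geq y_{ik}$ and
$y_{j,k+1}\geq y_{i,k+1}$. So $D_{ik}$ and $D_{i,k+1}$ are sums over $j<i$, which
involve only $\gamma_1,\dots,\gamma_{i-1}$. Therefore $T_{ik}$ is constant.

Assume now that $l<k$. The set $I_k$ does not depend on $\gamma_l$. For
$i\in I_k$, the numbers $y_{ik}$ and $y_{i,k+1}$ do not depend on $\gamma_l$
either, and (\ref{eq:y}) gives
\begin{align*}
y_{ik}&\leq\gamma_k+3n(x_{k+1}-x_i)<2\gamma_k,\\
y_{i,k+1}&\leq 3n(x_{k+1}-x_i)<\gamma_k.
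\end{align*}
The gap $\gamma_l$ occurs in $y_{jk}$ and $y_{j,k+1}$ only for $j\leq l$. In that
case both numbers are at least $2\gamma_l\geq 2\gamma_k$, so the corresponding
terms of $D_{ik}$ and $D_{i,k+1}$ vanish. Again $T_{ik}$ is constant.
\end{proof}

\begin{proposition}\label{prop:line}
The map $F_0$ of (\ref{eq:F0}) is bi-Lipschitz with respect to the distance
$\dist$ on $\R^n$.
\end{proposition}

\begin{proof}
Let $K$ be a Lipschitz constant of all the $\Gamma_k$, for the $\ell^1$-norm on
the orthant. Let $\gamma,\gamma'$ be two vectors of gaps. Put
$$
e_l=|\gamma_l-\gamma'_l|,\qquad \mu_l=\min(\gamma_l,\gamma'_l),\qquad
\Delta=\max_k|\Gamma_k(\gamma)-\Gamma_k(\gamma')|.
$$
Let us show that, for every $k$,
\begin{equation}\label{eq:recursion}
e_k\leq\Delta+K\sum_{l;\ \mu_l<\mu_k}e_l.
\end{equation}
This inequality is symmetric in $\gamma,\gamma'$, so we may assume that
$\mu_k=\gamma_k$. Let $\gamma''$ be obtained from $\gamma'$ by lowering its
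$k$-th coordinate to $\gamma_k$. By Proposition \ref{prop:triangular} (i),
$$
e_k\leq\Gamma_k(\gamma')-\Gamma_k(\gamma'').
$$
For each $l\neq k$ such that $\mu_l\geq\mu_k$, replace the $l$-th coordinate of
$\gamma''$ by $\gamma_l$. By Proposition \ref{prop:triangular} (ii), the value of
$\Gamma_k$ is not affected. The vector so obtained differs from $\gamma$ only at
indices $l$ such that $\mu_l<\mu_k$. Hence
$$
\Gamma_k(\gamma'')\geq\Gamma_k(\gamma)-K\sum_{l;\ \mu_l<\mu_k}e_l,
$$
and (\ref{eq:recursion}) follows.

List the indices so that $\mu_l$ is nondecreasing, and let $s_a$ be the sum of
the first $a$ numbers $e_l$. Then (\ref{eq:recursion}) gives
$s_a\leq(1+K)s_{a-1}+\Delta$. Therefore $\sum_le_l\leq n(1+K)^n\Delta$, and the
map $\gamma\mapsto(\Gamma_k)$ is bi-Lipschitz.

Finally, $\sort(x)$ is an invertible linear function of $(\sum_ix_i,\gamma)$, and
$\dist(x,x')=\|\sort(x)-\sort(x')\|$ by the rearrangement inequality.
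\end{proof}

\subsection{Multisets of vectors}\label{sub:Rd}

We go from $\R$ to $\R^d$ by projections, exactly as one does for the embeddings
based on sorting, \cite{balan}, \cite{carriere}. We include the short argument.
For $u\in\R^d$, we write $\langle u,X\rangle$ for the vector
$(\langle u,x_i\rangle)_i\in\R^n$.

\begin{lemma}\label{lem:projections}
Let $p=n^2(d-1)+1$, and let $u_1,\dots,u_p$ be unit vectors of $\R^d$, any $d$ of
which are linearly independent. There is $c>0$ such that, for all $X,X'$,
$$
c\,\dist(X,X')\leq\max_{1\leq a\leq p}
\dist\big(\langle u_a,X\rangle,\langle u_a,X'\rangle\big)\leq\dist(X,X').
$$
\end{lemma}

\begin{proof}
The upper bound is clear. For each set of $d$ indices $a$, the maximum of the
numbers $|\langle u_a,z\rangle|$ is a norm on $\R^d$. So there is $c>0$ such
that, for every $z$, the inequality $|\langle u_a,z\rangle|\geq c\|z\|$ fails for
at most $d-1$ indices $a$. Hence some index $a$ satisfies it for all the $n^2$
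vectors $z=x_i-x'_j$. We conclude by matching $X$ with $X'$ by a permutation
which is optimal for the projections on $u_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $d=1$, we take $F_0$. In general, let
$$
F_1(X)=\big(F_0(\langle u_a,X\rangle)\big)_{1\leq a\leq p}.
$$
This is the output of a pooling network with two layers and $O(np)$ neurons, the
projections being absorbed in $\phi_1$ and $\psi_1$. It is bi-Lipschitz, by
Proposition \ref{prop:line} and Lemma \ref{lem:projections}.

We reduce the dimension of the output as in \cite{balan}. The map $F_1$ is linear
on each of finitely many cones. So the differences $F_1(X)-F_1(X')$ lie in a
finite union of linear subspaces of dimension at most $2nd$. A generic linear map
$R$ with values in $\R^{2nd}$ is injective, hence bounded below, on each of these
subspaces. We take $F=R\circ F_1$, which amounts to replacing $\psi_2$ by
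$R\circ\psi_2$.
\end{proof}

\subsection{Exact representation of symmetric functions}

\begin{corollary}\label{co:exact}
Let $F$ be as in Theorem \ref{th:main}. Let $f:(\R^d)^n\to\R$ be piecewise linear
and invariant under permutations of the $n$ points. There is a ReLU network
$\rho$ such that $f=\rho\circ F$ on the whole of $(\R^d)^n$.
\end{corollary}

\begin{proof}
The function $f$ is Lipschitz and invariant, so it is Lipschitz for $\dist$. By
Theorem \ref{th:main}, there is $\lambda>0$ such that
$|f(X)-f(X')|\leq\lambda\|F(X)-F(X')\|_1$. We use McShane's extension
\cite{mcshane},
$$
\rho(z)=\inf_X\big(f(X)+\lambda\|z-F(X)\|_1\big).
$$
It is finite everywhere, and $\rho\circ F=f$. Cover $(\R^d)^n$ by finitely many
polyhedra on which both $f$ and $F$ are affine. The infimum over one of them is
the value of a linear program whose right hand side depends linearly on $z$, so
it is a convex piecewise linear function of $z$. Thus $\rho$ is a minimum of
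finitely many piecewise linear functions, and it is computed by a ReLU network.
\end{proof}

\begin{remark}
By the theorem of \cite{brunck} quoted in the introduction, $\rho$ can be taken
with two hidden layers. We claim no polynomial bound on its size.
\end{remark}

\section{Sorting in Lipschitz norm}

In this section $d=1$. We do not assume that $x$ is ordered.

\subsection{An order statistic as a sum over scales}

We fix a rank $r$, and we put $b_i=D_{ir}(x)$. By Lemma \ref{lem:distance},
\begin{equation}\label{eq:b}
|x_i-x_{(r)}|\leq b_i\quad\mbox{for all $i$},\qquad\min_ib_i=0.
\end{equation}
Let $0=\beta_1\leq\beta_2\leq\dots\leq\beta_n$ be the numbers $b_i$ in increasing
order. The $l$-th gap of the vector $-b$ is $\beta_{l+1}-\beta_l$. So the gap
functions, applied to $-b$, provide rough values of the $\beta_k$.

\begin{definition}
The scales attached to the rank $r$ are
\begin{align*}
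\delta_k&=\sum_{l<k}\Gamma_l(-b), && 1\leq k\leq n,\\
\delta'_k&=\max\Big(\delta_k,\frac{\delta_{k+1}}{2Q}\Big), && 1\leq k\leq n-1.
\end{align*}
\end{definition}

By Lemma \ref{lem:gap} (ii), we have $0=\delta_1\leq\dots\leq\delta_n$, and
\begin{equation}\label{eq:scales}
\beta_k\leq\delta_k\leq Q\beta_k,\qquad
\frac{\delta_{k+1}}{2Q}\leq\delta'_k\leq\delta_{k+1}.
\end{equation}

\begin{definition}
For $\delta\geq0$, let
$$
w_i(\delta)=\min\big(\delta,(2\delta-b_i)^+\big),\qquad
w(\delta)=\sum_iw_i(\delta).
$$
The local mean at scale $\delta$ is
$$
m(\delta)=\frac{1}{w(\delta)}\sum_iw_i(\delta)\,x_i\quad\mbox{if }\delta>0,
\qquad m(0)=x_{(r)}.
$$
\end{definition}

The weight $w_i(\delta)$ is equal to $\delta$ if $b_i\leq\delta$, and to $0$ if
$b_i\geq2\delta$. As one of the $b_i$ vanishes, we have
\begin{equation}\label{eq:w}
\delta\leq w(\delta)\leq n\delta.
\end{equation}

The ratio of two consecutive scales $\delta_{k+1}/\delta_k$ is not bounded. The
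next lemma says that the local mean does not move across a large ratio.

\begin{lemma}\label{lem:plateau}
We have $m(\delta'_k)=m(\delta_k)$ for $1\leq k\leq n-1$, and
$m(\delta_n)=\frac1n\sum_ix_i$.
\end{lemma}

\begin{proof}
Assume that $\delta'_k\neq\delta_k$. Then, by (\ref{eq:scales}),
$$
\beta_k\leq\delta_k<\delta'_k=\frac{\delta_{k+1}}{2Q}\leq\frac{\beta_{k+1}}2.
$$
For every $\delta>0$ in the interval $[\beta_k,\beta_{k+1}/2]$, the weight
$w_i(\delta)$ is $\delta$ if $b_i\leq\beta_k$ and $0$ otherwise. So $m(\delta)$
is the arithmetic mean of the $x_i$ such that $b_i\leq\beta_k$. If $\delta=0$
belongs to this interval, the same description holds, because then $\beta_k=0$
and these $x_i$ are equal to $x_{(r)}$ by (\ref{eq:b}). This proves the first
assertion.

All the $b_i$ are at most $\delta_n$. If $\delta_n>0$, the weights
$w_i(\delta_n)$ are all equal. If $\delta_n=0$, the $x_i$ are all equal. This
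proves the second assertion.
\end{proof}

Let us introduce the box and the convex cone
\begin{gather*}
B=[0,1]^2\times\Big[\frac1{2Q},n\Big]^2\times[-4,4]\subset\R^5,\\
\CK=\{(\delta,v)\in\R\times\R^5;\ \delta\geq0,\ v\in\delta B\}.
\end{gather*}
For $(\delta,v)\in\CK$, put
$$
\Psi(v)=\frac{v_1v_2v_5}{v_3v_4},
$$
with $\Psi(0)=0$. This function is positively homogeneous of degree one, and it
is smooth on a neighborhood of $B$.

\begin{proposition}\label{prop:formula}
For $1\leq i,j\leq n$ and $1\leq k\leq n-1$, let $t_{ijk}$ be the point of the
interval $[-4\delta_{k+1},4\delta_{k+1}]$ which is nearest to $x_i-x_j$, and let
$$
v_{ijk}=\big(w_i(\delta'_k),\ w_j(\delta_{k+1}),\ w(\delta'_k),\
w(\delta_{k+1}),\ t_{ijk}\big).
$$
For every $x\in\R^n$, we have $(\delta_{k+1},v_{ijk})\in\CK$ and
\begin{equation}\label{eq:formula}
x_{(r)}=\frac1n\sum_{i=1}^nx_i+\sum_{k=1}^{n-1}\sum_{i,j=1}^n\Psi(v_{ijk}).
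\end{equation}
\end{proposition}

\begin{proof}
The first assertion follows from (\ref{eq:scales}) and (\ref{eq:w}). As
$m(\delta_1)=x_{(r)}$, Lemma \ref{lem:plateau} gives
$$
x_{(r)}-\frac1n\sum_ix_i=\sum_{k=1}^{n-1}\big(m(\delta'_k)-m(\delta_{k+1})\big).
$$
Fix $k$. If $\delta_{k+1}=0$, then $\delta'_k=0$ and $v_{ijk}=0$, so the $k$-th
term vanishes here and in (\ref{eq:formula}). Otherwise $\delta'_k>0$, and
$$
m(\delta'_k)-m(\delta_{k+1})=\sum_{i,j}
\frac{w_i(\delta'_k)\,w_j(\delta_{k+1})}{w(\delta'_k)\,w(\delta_{k+1})}\,
(x_i-x_j).
$$
When the numerator is not zero, $b_i$ and $b_j$ are less than $2\delta_{k+1}$.
Then (\ref{eq:b}) gives $|x_i-x_j|\leq4\delta_{k+1}$, that is $x_i-x_j=t_{ijk}$.
\end{proof}

\subsection{Interpolation on a cone}

The only ingredient of (\ref{eq:formula}) which is not piecewise linear is
$\Psi$. It is applied last, and this is what allows us to approximate it without
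spoiling the gradient. We use interpolation on the Kuhn triangulation, whose
nodal functions are small ReLU networks (see for instance \cite{yarotsky}).

\begin{lemma}\label{lem:interpolation}
Let $H=8(2Q)^4$, and let $\eta>0$ be such that $1/\eta$ is an integer multiple of
$2Q$. There is a ReLU network $P:\R^6\to\R$ such that $P(\delta,v)-\Psi(v)$ is
Lipschitz on $\CK$, with constant $50nH\eta$ for the $\ell^1$-norm. It has no
biases, its depth is an absolute constant, and its size and weights are bounded
by a polynomial in $n/\eta$.
\end{lemma}

\begin{proof}
The hyperplanes $v_a\in\eta\Z$ and $v_a-v_{a'}\in\eta\Z$ triangulate $\R^5$, with
vertex set $\eta\Z^5$, and $B$ is a union of simplices. Each simplex lies in a
cube of side $\eta$ and has an edge parallel to each axis. For a vertex
$q\in B$, put
$$
N_q(\delta,v)=\big(\delta-\max(0,z_1,\dots,z_5)+\min(0,z_1,\dots,z_5)\big)^+,
$$
where $z=(v-\delta q)/\eta$. This is a ReLU network of bounded size, without
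biases. The function $N_q(1,\cdot)$ is affine on each simplex, it is equal to $1$
at $q$, and it vanishes at the other vertices. We define
$$
P=\sum_{q\in B\cap\eta\Z^5}\Psi(q)\,N_q.
$$
There are $O(n^2/\eta^5)$ terms, which gives the bounds on the network.

The function $E(v)=P(1,v)-\Psi(v)$ vanishes at the vertices in $B$. The second
partial derivatives of $\Psi$ are bounded by $H$ on $B$. On a simplex,
$\partial_aP(1,\cdot)$ is a difference quotient of $\Psi$ along an edge, hence a
value of $\partial_a\Psi$ at a point of this simplex. Therefore
$$
|\partial_aE|\leq5H\eta,\qquad|E|\leq25H\eta^2.
$$
By homogeneity, $P(\delta,v)-\Psi(v)=\delta E(v/\delta)$ on $\CK\setminus\{0\}$.
The partial derivatives of this function are the values at $v/\delta$ of the
functions $\partial_aE$ and $E-\sum_av_a\partial_aE$. On $B$, we have
$\sum_a|v_a|\leq2n+6\leq5n$. So the six partial derivatives are bounded by
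$50nH\eta$, on the cone over each simplex. The function is continuous on $\CK$,
and $\CK$ is convex. The lemma follows.
\end{proof}

\subsection{The network}

\begin{proof}[Proof of Theorem \ref{th:sorting}]
We define the $r$-th coordinate of $S_\eps$ by
\begin{equation}\label{eq:S}
\frac1n\sum_{i}x_i+\sum_{k}\sum_{i,j}P(\delta_{k+1},v_{ijk}),
\end{equation}
where $P$ is given by Lemma \ref{lem:interpolation}. Let us count the layers. The
$n$ ranks $r$ are treated side by side.

Layers $1$ and $2$ compute $b_i=D_{ir}(x)$. Layers $3$ and $4$ compute the
numbers $T_{il}(-b)$. Layer $5$ sums them, so that $\psi_5$ can return the
$\delta_k$, the $\delta'_k$ and the corresponding weights $w_i$. Layer $6$ sums
these weights. At this point $(\delta_{k+1},v_{ijk})$ is a function of $h_i^6$
and $h_j^6$, with one hidden layer. In layer $7$, the message is
$\sum_kP(\delta_{k+1},v_{ijk})$, and $\psi_7$ adds $x_i/n$ to the sum of the
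messages. Then the output is (\ref{eq:S}).

The first six layers do not depend on $\eta$. They have bounded depth, and their
sizes and weights are polynomially bounded in $n$. So each map
$x\mapsto(\delta_{k+1},v_{ijk})$ has a Lipschitz constant which is polynomially
bounded in $n$, and it takes its values in $\CK$. By Proposition
\ref{prop:formula}, the $r$-th coordinate of $S_\eps-\sort$ is
$$
\sum_k\sum_{i,j}\big(P(\delta_{k+1},v_{ijk})-\Psi(v_{ijk})\big).
$$
By Lemma \ref{lem:interpolation}, the map $S_\eps-\sort$ is therefore Lipschitz
with constant $n^\kappa\eta$, where $\kappa$ is an absolute constant. We choose
$1/\eta=2Q\lceil n^\kappa/\eps\rceil$.

Since $S_\eps$ is symmetric, it is enough to check the last inequalities of the
theorem when $x$ and $x'$ are ordered. Then $\sort(x)-\sort(x')=x-x'$ and
$\dist(x,x')=\|x-x'\|$, so they follow from the triangle inequality.
\end{proof}

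Applying the theorem to each projection, we see that all the distortion estimates
for the embeddings of \cite{balan} carry over to sum pooling.

\begin{corollary}
Let $u_1,\dots,u_p\in\R^d$, and let $S(X)=(\sort\langle u_a,X\rangle)_a$. There
is a pooling network with seven layers, of size polynomial in $n,d,p,1/\eps$,
whose output satisfies, for all $X,X'$,
$$
\big\|F(X)-F(X')-\big(S(X)-S(X')\big)\big\|\leq\eps\,\|S(X)-S(X')\|.
$$
\end{corollary}

\section{The number of layers}

Theorem \ref{th:layers} follows from Theorem \ref{th:main} and from the three
propositions below. For the lower bounds, we place the points on a segment of
$\Omega$, which we identify with the interval $(0,1)$. As in \cite{amir} and
\cite{reshef}, we look for repeated points which can be moved apart inside a
region of linearity.

\subsection{One layer}

\begin{proposition}
If $n\geq5$, no pooling network with at most one layer is injective on the
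multisets of $n$ points of $(0,1)$.
\end{proposition}

\begin{proof}
We may assume that $L=1$. The map $\phi_1(s,t)$ is affine off finitely many
lines. Choose a point $(\alpha,\alpha)$, with $0<\alpha<1$, which lies on none of
them, except possibly the diagonal. Near this point, $\phi_1(s,t)$ is the sum of
an affine map and of $(t-s)^+$ times a constant vector. Hence, when all the $x_i$
are close to $\alpha$, we have
$$
F(x)=\sum_i\chi(x_i,\sigma,A_i),\qquad\sigma=\sum_jx_j,
$$
for some piecewise linear map $\chi$ on $\R^3$.

Consider the configurations $x_1>x_2=x_3=x_4>x_5=\dots=x_n$. The triple
$(x_2,\sigma,A_2)=(x_2,\sigma,x_1-x_2)$ is an invertible linear function of
$(x_1,x_2,x_5)$. So we can choose one of them, close to $\alpha$, such that
$\chi$ is affine near this triple.

Add to $(x_2,x_3,x_4)$ a small vector $(\xi_2,\xi_3,\xi_4)$ with sum $0$. The
triples $(x_i,\sigma,A_i)$ with $i=1$ or $i\geq5$ do not change. The three other
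triples stay in the region where $\chi$ is affine, and their sum increases by
$(0,0,\sum_{i<j}|\xi_i-\xi_j|)$. Thus $\xi$ and $-\xi$ give the same output. For
$\xi=(2\tau,-\tau,-\tau)$, with $\tau>0$ small, they give different multisets.
\end{proof}

\subsection{Unary networks}

For a unary network with $L$ layers, we write
$G_\ell=\sum_j\phi_\ell(h_j^{\ell-1})$ for $1\leq\ell\leq L+1$, where
$\phi_{L+1}$ is the identity. Thus $G_{L+1}=F$.

\begin{proposition}
Let $F$ be the output of a unary network with $L\leq n-2$ layers. There are two
multisets of $n$ points of $(0,1)$ with the same output and different maxima.
\end{proposition}

\begin{proof}
Let $V_k\subset\R^n$ be the space of vectors with sum $0$ which are supported on
the first $k$ coordinates. We prove the following assertion by induction on
$\ell$, for $0\leq\ell\leq L$. There is $z\in(0,1)^n$, whose first $n-\ell$
coordinates are equal and larger than the other ones, such that
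$G_1,\dots,G_{\ell+1}$ are constant on a neighborhood of $z$ in $z+V_{n-\ell}$.

For $\ell=0$, we take $z=(\alpha,\dots,\alpha)$, where $\phi_1$ is affine near
$\alpha$. Assume the assertion for $\ell-1$. Put $k=n-\ell+1$, and let $U$ be an
open neighborhood of $z$ in $z+V_k$ on which $G_1,\dots,G_\ell$ are constant. On
$U$, we have $\phi_{\ell+1}(h_i^\ell)=\chi(x_i)$ for one piecewise linear map
$\chi$ of one variable. If $\tau>0$ is small enough, then $\chi$ is affine near
$z_1+\tau$, and the point
$$
z'=z+\tau\,(\underbrace{1,\dots,1}_{k-1},1-k,0,\dots,0)
$$
belongs to $U$. Then $G_{\ell+1}=\sum_i\chi(x_i)$ is constant near $z'$ in
$z'+V_{k-1}$, and so are $G_1,\dots,G_\ell$. This completes the induction.

For $\ell=L$, we have $n-\ell\geq2$. So $z$ and $z+(\tau,-\tau,0,\dots,0)$ have
the same output for small $\tau>0$, and their maxima differ.
\end{proof}

\begin{proposition}
There is a unary network with $n-1$ layers which is injective on the multisets of
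$n$ points of $\R^d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:projections}, we may assume that $d=1$. Put $\sigma=\sum_jx_j$
and $g(\theta)=\sum_j(x_j-\theta)^+$. The function $g$ is convex and piecewise
linear. Its slopes are integers, and the jump of the slope at a point is the
multiplicity of this point in $x$. So it is enough to recover $g$.

We define finite lists $\Theta_\ell$ of symmetric functions of $x$, starting with
the empty list $\Theta_0$. Given $\Theta_{\ell-1}$, let $\Sigma_\ell$ consist of
$0$, $\sigma$, and the functions $g(\theta)+a\theta$, for
$\theta\in\Theta_{\ell-1}$ and $a=0,\dots,n$. Let $\Theta_\ell$ consist of
$\Theta_{\ell-1}$ and of the functions $(s-s')/k$, for $s,s'\in\Sigma_\ell$ and
$k=1,\dots,n$. A unary layer with the messages $x_j$ and $(x_j-\theta)^+$ passes
from $\Theta_{\ell-1}$ to $\Theta_\ell$. Therefore a unary network with $n-1$
layers can output $\sigma$, together with $\theta$ and $g(\theta)$ for all
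$\theta\in\Theta_{n-1}$.

Fix $x$. We claim that each component of $\R\setminus\Theta_\ell$ contains at
most $n-\ell$ of the points, counted with multiplicity. This is clear for
$\ell=0$. Let $(\theta,\theta')$ be a component of $\R\setminus\Theta_{\ell-1}$
which contains some of the points. The sum of the $x_j>\theta$ and the sum of the
$x_j\geq\theta'$ both belong to $\Sigma_\ell$, also when $\theta=-\infty$ or
$\theta'=+\infty$. So the mean of the points in $(\theta,\theta')$ belongs to
$\Theta_\ell$. At least one of these points is lost on each open side of the
mean. The claim follows.

Thus each component of $\R\setminus\Theta_{n-1}$ contains at most one point. On a
bounded component $(\theta,\theta')$, we know the slope of the chord of $g$. If
it is an integer, then $g$ is affine there. If not, the two slopes of $g$ are the
integers just below and just above it, and this determines $g$ on
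$[\theta,\theta']$. On the component $(\theta,+\infty)$, there is no point if
$g(\theta)=0$, and otherwise the point is $\theta+g(\theta)$. On the component
$(-\infty,\theta)$ we argue in the same way with
$\sum_j(\theta-x_j)^+=g(\theta)-\sigma+n\theta$. So the output determines $g$.
\end{proof}

\end{document}
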